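\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\begin{document}

\title{A short proof of the invariance and quasi-additivity of Le Roux's index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Roux attached a Poincar\'e index to each pair of orbits of a Brouwer homeomorphism, and showed that it is additive up to an error of $1/2$. We express this index as a limit of winding numbers. We deduce its invariance and its quasi-additivity without classifying mapping classes relative to three orbits, and without foliations by Brouwer lines.
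\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Description of the results}

\subsection{Definition of the index}

Two trajectories of a non-vanishing planar vector field become horizontal lines in suitable coordinates. The number of turns made by the vector field on the way from one line to the other is then an invariant of the pair of trajectories. In~\cite{LR17}, Le Roux extended this invariant to \emph{Brouwer homeomorphisms}, the homeomorphisms of the plane that preserve the orientation and fix no point. We recall his construction.

All angles are counted in full turns. If $h$ is a Brouwer homeomorphism and $\gamma:[0,1]\to\bbR^2$ is a curve, $I(h,\gamma)$ denotes the angular variation of the vector $h(\gamma(t))-\gamma(t)$. Since the plane is simply connected, this number depends only on the end-points of $\gamma$.

Let $T$ be the translation by $(1,0)$, and let $R$ be an orientation preserving homeomorphism equal to $T$ on $\bbR\times\{1\}$ and to $T^{-1}$ on $\bbR\times\{2\}$. A \emph{Handel chart} for two distinct orbits $\cO_1,\cO_2$ of $h$ is an orientation preserving homeomorphism $\Phi$ of the plane such that $\Phi(\cO_i)=\bbZ\times\{i\}$ for $i=1,2$, and $\Phi h\Phi^{-1}$ is isotopic relative to $\bbZ\times\{1,2\}$ to one of $T^{\pm1},R^{\pm1}$. Handel proved that such charts always exist (\cite{Han99}, Theorem~2.6).

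\begin{theo}[Le Roux]\label{t.1}
The number $I(\Phi h\Phi^{-1},\gamma)\in\frac12\bbZ$ is the same for all Handel charts $\Phi$ and all curves $\gamma$ from $\bbZ\times\{1\}$ to $\bbZ\times\{2\}$.
\end{theo}

This number is the \emph{index} $I(h,\cO_1,\cO_2)$. We prove Theorem~\ref{t.1} in section~\ref{s.index}, by giving a formula for the index in which no chart appears.

\subsection{Quasi-additivity}

\begin{theo}[Le Roux]\label{t.2}
Any three distinct orbits $\cO_1,\cO_2,\cO_3$ of a Brouwer homeomorphism $h$ satisfy
\[
\left|I(h,\cO_1,\cO_2)+I(h,\cO_2,\cO_3)+I(h,\cO_3,\cO_1)\right|\le\frac12 .
\]
\end{theo}

The proof is in section~\ref{s.add}. We represent the two ends of each orbit by points on a large circle. Our formula shows that twice the above sum is the degree of a loop made of three arcs of this circle. The degree can exceed $1$ in absolute value only if the six points are placed like the vertices of a hexagon, with the two ends of each orbit opposite each other. We then rule out this position.

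\subsection{Three orbits near infinity}

The next proposition gives all that we need to know about three orbits. Its first three points allow us to place the ends on a circle, and the last one excludes the hexagon. We say that a point \emph{escapes in} a set $E$ if it can be joined to arbitrarily distant points by curves contained in $E$.

\begin{prop}\label{p.ends}
Let $\cO_1,\cO_2,\cO_3$ be distinct orbits of a Brouwer homeomorphism $h$. There are connected open sets $\Omega_i^+,\Omega_i^-$, $i=1,2,3$, with the following properties.
\begin{enumerate}
\item $\Omega_i^+$ contains a forward half-orbit of $\cO_i$, and $\Omega_i^-$ contains a backward one.
\item If $\Omega$ is one of the six sets and $K$ is compact, every point of $\Omega$ far enough from the origin escapes in $\Omega\setminus K$.
\item If $i\ne j$, then $\Omega_j^+$ is disjoint from $\Omega_i^-$, and $\Omega_j^+\cup h\Omega_j^+$ is disjoint from at least one of $\Omega_i^-$ and $h\Omega_i^-$.
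\item For some ordering $(i,j,k)$ of $\{1,2,3\}$, there are two disjoint arcwise connected sets $U,U'$ such that
\[
\begin{array}{lll}
\text{either} & U\supset\Omega_i^+\cup\Omega_i^-, & U'\supset\Omega_j^+\cup\Omega_j^-,\\[2pt]
\text{or} & U\supset\Omega_i^+\cup\Omega_j^+, & U'\supset\Omega_i^-\cup\Omega_k^-.
\end{array}
\]
\end{enumerate}
\end{prop}

These sets are constructed in section~\ref{s.ends}, by cutting the plane along a few level sets of a function that increases along the orbits.

\subsection{Earlier work}

In~\cite{LR17}, Theorem~\ref{t.1} rests on a computation of the centralizers of the mapping classes of $T$ and $R$. Theorem~\ref{t.2} is deduced there from a classification of the Brouwer mapping classes relative to three orbits, whose proof uses Handel's fitted families and reducing lines. We neither use nor reprove that classification. Schuback has recently recovered Handel's classification~\cite{Sch25b} and identified the index with an invariant of transverse foliations~\cite{Sch26}. His route goes through Le Calvez's foliated translation theorem~\cite{LC04} and the proper transverse trajectories of~\cite{Sch25a}. We do not need these either.

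Here, the existence of Handel charts serves only to make the definition meaningful. Apart from it and from standard surface topology, we quote two classical facts about a Brouwer homeomorphism $h$ (see~\cite{Bro12,Gui94}).
\begin{itemize}
\item For every $x$, $h^nx\to\infty$ as $n\to\pm\infty$. In particular $h$ has no periodic point.
\item Every $x$ is joined to $hx$ by a \emph{translation arc}: a curve $\alpha$ such that the concatenation of the $h^n\alpha$, $n\in\bbZ$, is injective.
\end{itemize}
We also use a lemma of Handel about a single orbit, and a version of Franks' lemma. Their short proofs are recalled in the appendix.

Several ideas in section~\ref{s.ends} are borrowed. Ordering the cells of a free decomposition comes from the brick decompositions of Sauzet and Le Calvez~\cite{Sau01,LC04}, and obtaining a Lyapunov function from the absence of recurrence goes back to Conley~\cite{Con78}. The hexagon is the three-orbit configuration of Handel's fixed point theorem~\cite{Han99}. The argument closest to ours is Le Calvez's Morse-theoretical proof of that theorem~\cite{LC21}, which also studies the components of attractors and repellers. The alternative in point~4 above is akin to Schuback's dichotomy between lines crossed by two orbits and lines separating them (\cite{Sch25b}, Theorem~A).

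\section{The index}\label{s.index}

\subsection{Proof of the invariance}

If a curve $\gamma$ avoids a point $u$, we write $w(\gamma,u)$ for the angular variation of $\gamma(t)-u$. For a closed curve this is the winding number, which is invariant under orientation preserving homeomorphisms. For any fixed curve, $w(\gamma,u)\to0$ as $u\to\infty$.

The following lemma is a weak form of Corollary~6.3 in~\cite{Han99}. It is proved in the appendix.

\begin{lemm}[Handel]\label{l.arc}
Let $h$ be a Brouwer homeomorphism which is isotopic to $T$ or $T^{-1}$ relative to an orbit $\cO=\bbZ\times\{i\}$, and let $\alpha$ be a translation arc with end-points in $\cO$. Then $w(\alpha,u)=0$ for every other point $u$ of $\cO$.
\end{lemm}

In a Handel chart the lemma applies to each of the two orbits. Indeed, each of $T^{\pm1},R^{\pm1}$ agrees with $T$ or $T^{-1}$ on the line $\bbR\times\{i\}$, hence is isotopic to it relative to this line, by Alexander's trick in the two half-planes.

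Now let $h$ be any Brouwer homeomorphism. For each point $x$ choose a translation arc $\alpha_x$ from $x$ to $hx$, and put
\[
e_n(x)=\sum_{m=1}^{n-1}w(h^m\alpha_x,x).
\]

\begin{prop}\label{p.formula}
Let $\gamma$ be a curve from $x\in\cO_1$ to $y\in\cO_2$. For every Handel chart $\Phi$,
\[
I(\Phi h\Phi^{-1},\Phi\gamma)=I(h,\gamma)+\lim_{n\to+\infty}\left(e_n(y)-e_n(x)-\frac{w(h^n\gamma,x)+w(h^n\gamma,y)}{2}\right).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.1}]
The right-hand side of the formula does not involve $\Phi$. So it suffices to show that, in a given chart, the index along a curve does not change when the end-points move along their orbits. We work in the chart, still calling the map $h$, and check that $I(h,\alpha)=0$ for a translation arc $\alpha$ starting at a point $x$ of either orbit. The vector $h\alpha(t)-\alpha(s)$ does not vanish on the triangle $0\le s\le t\le1$. Comparing the diagonal with the other two sides gives
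\[
I(h,\alpha)=w(h\alpha,x)+w(\alpha,h^2x),
\]
and both terms vanish by Lemma~\ref{l.arc}.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Proposition~\ref{p.formula}]
Let $X$ be the space of pairs $(u,v)$ of distinct points of the plane. The angular variation of $u-v$ along a loop in $X$ is unchanged when $\Phi$ is applied to both points. Indeed, the loop is homotopic to one with $v$ constant, for which this variation is an ordinary winding number.

Take $n$ so large that $\gamma$ avoids $h^{\pm n}x$ and $h^{\pm n}y$. Here are three paths in $X$ from $(h^nx,x)$ to $(h^ny,y)$, with their angular variations.
\begin{itemize}
\item Move the first point back to $hx$ along the iterates of $\alpha_x$, follow $(h\gamma,\gamma)$, then move the first point from $hy$ to $h^ny$ along the iterates of $\alpha_y$. The variation is $A_n=-e_n(x)+I(h,\gamma)+e_n(y)$.
\item Follow $(h^n\gamma,x)$, then $(h^ny,\gamma)$. The variation is $B_n=w(h^n\gamma,x)+w(\gamma,h^ny)$.
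\item Follow $(h^nx,\gamma)$, then $(h^n\gamma,y)$. The variation is $C_n=w(\gamma,h^nx)+w(h^n\gamma,y)$.
\end{itemize}
Since $A_n-B_n$ and $A_n-C_n$ are variations along loops, the number $A_n-(B_n+C_n)/2$ is unchanged when $h,\gamma,\alpha_x,\alpha_y$ are transported by $\Phi$. Moreover $w(\gamma,h^nx)$ and $w(\gamma,h^ny)$ tend to $0$, both before and after the transport. It is therefore enough to prove the formula when $\Phi$ is the identity.

In that case $e_n(x)=e_n(y)=0$ by Lemma~\ref{l.arc}, and we must show that
\begin{equation}\label{e.zero}
w(h^n\gamma,x)+w(h^n\gamma,y)\longrightarrow0 .
\end{equation}
Let $\sigma$ be the segment from $x$ to $y$. For large $n$ the loop formed by $\gamma$ and $\sigma$ does not wind around $h^{-n}x$ or $h^{-n}y$, so we may replace $h^n\gamma$ by $h^n\sigma$ in~\eqref{e.zero}. Let $(h_t)$ be an isotopy, relative to the two orbits, from $h$ to $M\in\{T^{\pm1},R^{\pm1}\}$. The curves $h_t^n\sigma$ have fixed end-points and avoid $x$ and $y$, so we may further replace $h^n\sigma$ by $M^n\sigma$. This curve lies in the strip $\bbR\times[1,2]$.

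For $u\ne x,y$ in the strip, the angles of $u-x$ and $u-y$ have continuous determinations in $[0,\frac12]$ and $[-\frac12,0]$ respectively. Their sum $\theta(u)$ tends to $0$ at both ends of the strip. The left-hand side of~\eqref{e.zero} equals $\theta(h^ny)-\theta(h^nx)$, and so it tends to $0$.
\end{proof}

\section{Quasi-additivity}\label{s.add}

We now prove Theorem~\ref{t.2}, assuming Proposition~\ref{p.ends}. Let $D\in\frac12\bbZ$ be the sum of the three indices. Subscripts are read modulo $3$, and we write $+$ and $-$ for concatenation and reversal of curves. Choose a point $x_i\in\cO_i$ whose forward orbit lies in $\Omega_i^+$, and a curve $\gamma_i$ from $x_{i+1}$ to $x_{i+2}$. Thus $\gamma_i$ is the side opposite $x_i$ in a curvilinear triangle.

\paragraph{Step 1: a formula for $D$.}
Add the formulas of Proposition~\ref{p.formula} for $\gamma_1,\gamma_2,\gamma_3$. The terms $I(h,\gamma_i)$ add up to $0$ and the terms $e_n$ cancel, so that
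\[
2D=-\lim_{n\to+\infty}\sum_i\sum_{j\ne i}w(h^n\gamma_j,x_i).
\]
For large $n$ the triangle does not wind around $h^{-n}x_i$, so the inner sum equals $-w(h^n\gamma_i,x_i)$. The same computation applies to the image of the triangle under $h^{-m}$. After shifting $n$, we get for every fixed $m\ge0$
\begin{equation}\label{e.D}
2D=\lim_{n\to+\infty}\sum_i w(h^n\gamma_i,y_i),\qquad\text{where } y_i=h^{-m}x_i .
\end{equation}

\paragraph{Step 2: replacing the curves $h^n\gamma_i$.}
For $n\ge1$ choose a curve $\rho_i^n$ in $\Omega_i^+$ from $x_i$ to $h^nx_i$, and put
\[
\gamma_i^n=-\rho_{i+1}^n+\gamma_i+\rho_{i+2}^n .
\]
Let $K$ be a closed disk containing all the curves $\gamma_i^1$ and $h\gamma_i$. By points~1 and~2 of Proposition~\ref{p.ends}, we can fix $m$ so large that, for each $i$, the half-orbit $Z_i=\{h^{-n}y_i: n\ge0\}$ lies in $\Omega_i^-\setminus K$ and $y_i$ escapes in $\Omega_i^-\setminus K$. We claim that
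\begin{equation}\label{e.replace}
w(h^n\gamma_i,y_i)=w(\gamma_i^n,y_i)\qquad\text{for all } n\ge1 .
\end{equation}

Fix $i$. For two curves that avoid $Z_i$ and have the same end-points, write $\beta\sim\beta'$ if $w(\beta,u)=w(\beta',u)$ for all $u\in Z_i$. Since $h^{-1}Z_i\subset Z_i$, this implies $h\beta\sim h\beta'$. We have $h\gamma_i\sim\gamma_i^1$, because both curves lie in $K$. For $j\ne i$ we also have
\[
\rho_j^1+h\rho_j^n\sim\rho_j^{n+1}.
\]
Indeed, both curves lie in $\Omega_j^+\cup h\Omega_j^+$. By point~3 this set misses $\Omega_i^-$ or $h\Omega_i^-$, and each of these is connected, unbounded and contains $Z_i$. Together, these relations give $h\gamma_i^n\sim\gamma_i^{n+1}$. By induction $h^n\gamma_i\sim\gamma_i^n$, which proves~\eqref{e.replace}.

\paragraph{Step 3: $2D$ is the degree of a loop on a circle.}
Let $K'\supset K$ be a closed disk so large that every curve $\beta$ outside $K'$ satisfies
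\begin{equation}\label{e.far}
|w(\beta,y_i)-w(\beta,0)|<\tfrac16,\qquad i=1,2,3 .
\end{equation}
Fix $n$ so large that the sum in~\eqref{e.D} is within $\frac12$ of $2D$, and that each $h^nx_i$ escapes in $\Omega_i^+\setminus K'$.

Regard $x_i$ and $y_i$ as base points of $\Omega_i^+$ and $\Omega_i^-$. Point~4 names two of these sets inside $U$; join their base points by a curve $\lambda\subset U$. Define $\lambda'\subset U'$ in the same way. Let $\Delta$ be a closed disk centered at $0$ whose interior contains $K'$, $\lambda$, $\lambda'$, the points $y_i$ and the three curves $\rho_i^n$. By stopping curves when they first hit $\partial\Delta$, we obtain for each $i$
\begin{itemize}
\item a curve $\eta_i^+$ in $(\Omega_i^+\cap\Delta)\setminus K'$ from $h^nx_i$ to a point $p_i^+\in\partial\Delta$,
\item a curve $\eta_i^-$ in $(\Omega_i^-\cap\Delta)\setminus K$ from $y_i$ to a point $p_i^-\in\partial\Delta$,
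\end{itemize}
each meeting $\partial\Delta$ only at its last point. By point~3, $p_i^-\ne p_j^+$ when $i\ne j$. Let $a_i$ be the arc of $\partial\Delta$ from $p_{i+1}^+$ to $p_{i+2}^+$ that avoids $p_i^-$; it is constant if its end-points coincide. Put
\[
\beta_i=\eta_{i+1}^++a_i-\eta_{i+2}^+ .
\]
The closed curve $\gamma_i^n-\beta_i$ lies in $K\cup\Omega_{i+1}^+\cup\Omega_{i+2}^+\cup a_i$, so it misses $\eta_i^-$. As it is contained in $\Delta$, and $\eta_i^-$ joins $y_i$ to $\partial\Delta$, it does not wind around $y_i$. With~\eqref{e.replace} this gives $w(h^n\gamma_i,y_i)=w(\beta_i,y_i)$. By~\eqref{e.far} and the choice of $n$, the number $2D$ differs by less than $1$ from
\[
d=\sum_i w(\beta_i,0)=\sum_i w(a_i,0).
\]
The arcs $a_i$ form a loop, so $d$ is an integer. Hence $2D=d$.

\paragraph{Step 4: $|d|\le1$.}
Assume that $|d|\ge2$. Each $a_i$ makes less than one turn, so the three arcs are non-constant, run in the same direction, and make two turns in all. The complementary arcs then make one turn in all, and cut the circle into three pieces. The complement of $a_i$ contains $p_i^-$. So for one of the two orientations of the circle, the six points are distinct and come in the order
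\[
p_1^+,\ p_3^-,\ p_2^+,\ p_1^-,\ p_3^+,\ p_2^- .
\]

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw (0,0) circle (1);
\foreach \ang/\lab in {90/{p_1^+},150/{p_3^-},210/{p_2^+},270/{p_1^-},330/{p_3^+},30/{p_2^-}}
  {\fill (\ang:1) circle (0.04); \node at (\ang:1.3) {$\lab$};}
\draw[thick] (90:1) -- (270:1);
\draw[thick,dashed] (210:1) -- (30:1);
\begin{scope}[xshift=4.5cm]
\draw (0,0) circle (1);
\foreach \ang/\lab in {90/{p_1^+},150/{p_3^-},210/{p_2^+},270/{p_1^-},330/{p_3^+},30/{p_2^-}}
  {\fill (\ang:1) circle (0.04); \node at (\ang:1.3) {$\lab$};}
\draw[thick] (90:1) -- (210:1);
\draw[thick,dashed] (270:1) -- (150:1);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{In both cases of point 4, $U$ (solid) would meet $U'$ (dashed)}
\label{f.hexagon}
\end{figure}

Thus, for every ordering $(i,j,k)$, the pair $\{p_i^+,p_i^-\}$ separates $p_j^+$ from $p_j^-$ on the circle, and the pair $\{p_i^+,p_j^+\}$ separates $p_i^-$ from $p_k^-$ (Figure~\ref{f.hexagon}). Each $p_i^\pm$ is joined to the base point of $\Omega_i^\pm$ inside $\Omega_i^\pm\cap\Delta$. So $\lambda$ and $\lambda'$ extend to curves in $U\cap\Delta$ and $U'\cap\Delta$ whose end-points alternate on $\partial\Delta$. Such curves must meet, whereas $U\cap U'=\emptyset$. This contradiction shows that $|2D|\le1$, which is Theorem~\ref{t.2}. \qed

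\section{Three orbits near infinity}\label{s.ends}

It remains to prove Proposition~\ref{p.ends}. Its statement is invariant under conjugacy, and any bijection between two closed discrete subsets of the plane extends to a homeomorphism of the plane. So we may assume that $\cO_i=\bbZ\times\{3i\}$ and that $h=T$ on $\cO=\cO_1\cup\cO_2\cup\cO_3$.

We will twice use the following consequence of the Mayer--Vietoris sequence and of $H_1(\bbR^2)=0$.
\begin{itemize}
\item[(MV)] If two open sets $W,W'$ cover the plane, then two points that can be joined in $W$ and in $W'$ can be joined in $W\cap W'$.
\end{itemize}

\subsection{A Lyapunov function}

A set is \emph{free} if it is disjoint from its image under $h$. A \emph{free tiling} is a locally finite cover of the plane by free closed triangles with disjoint interiors. For two tiles, write $t\to t'$ if $h(t)$ meets $t'$. The next lemma is a case of Franks' lemma~\cite{Fra88}, in the form due to Guillou and Le Roux (see~\cite{LR04} or section~2 of~\cite{LC21}). It is proved in the appendix.

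\begin{lemm}[Franks, Guillou--Le Roux]\label{l.franks}
In a free tiling, the relation $\to$ has no cycle.
\end{lemm}

\begin{lemm}\label{l.lyapunov}
There is a function $L:\bbR^2\to\bbR$, affine on each triangle of a locally finite triangulation, such that $L\circ h>L$ and such that, for all $x\in\cO$ and $c\in\bbR$:
\begin{itemize}
\item if $L(x)\ge c$, the points $h^nx$, $n\ge3$, lie in a single component of $\{L>c\}$;
\item if $L(x)\le c$, the points $h^nx$, $n\le-3$, lie in a single component of $\{L<c\}$.
\end{itemize}
\end{lemm}

\begin{proof}
We start as in the classical construction of translation arcs. Call a point $a\in\cO$ \emph{marked} if its abscissa is a multiple of $3$. For such a point, the function $u\mapsto\max(|u-a|,|hu-a|)$ has a minimum $r\in(0,1]$, attained at some point $p$. At any minimum both distances equal $r$, since otherwise we could decrease the larger one. So if $u$ and $hu$ both belong to the closed disk of center $a$ and radius $r$, they are two distinct points of its boundary. Hence every radius of this disk is free. On the other hand, the union $S_a$ of the two radii $[a,p]$ and $[a,hp]$ meets its image.

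The disks around the marked points are at mutual distance at least $1$. Thicken each of the chosen radii to a thin free triangle having it as a side, keeping the interiors disjoint. Complete these triangles to a free tiling by cutting the rest of the plane into small triangles. By Lemma~\ref{l.franks}, the relation $\to$ generates a strict partial order on the countable set of tiles. We may thus choose real numbers $\ell(t)$, one after the other, so that $\ell$ is strictly increasing for this order.

For any point $u$, the numbers $\ell(t)$ with $u\in t$ are smaller than the numbers $\ell(t')$ with $hu\in t'$. A constant lying strictly between these two finite sets still does so at all points near $u$. Take a locally finite triangulation so fine that one constant works throughout the star of each vertex. Assign this constant to the vertex, and let $L$ be the affine extension. Each value $L(u)$ is a convex combination of constants that work at $u$, so for every tile $t$,
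\[
L<\ell(t)\ \text{ on } h^{-1}t,\qquad L>\ell(t)\ \text{ on } t .
\]
In particular $L\circ h>L$.

If $a$ is marked, $S_a$ is covered by tiles containing $a$. Therefore $L>L(h^{-1}a)$ on $S_a$, and $L<L(a)$ on $h^{-1}S_a$. It follows that
\[
\bigcup_{n\ge0}h^nS_a\subset\{L>L(h^{-1}a)\},\qquad \bigcup_{n<0}h^nS_a\subset\{L<L(a)\}.
\]
Both unions are connected, because $S_a$ meets its image. The first assertion follows by taking for $a$ the marked point among $hx,h^2x,h^3x$, and the second by taking the marked point among $x,h^{-1}x,h^{-2}x$.
\end{proof}

\subsection{Choice of a level}

Let $c\in\bbR$. If $\cO_i$ meets $\{L>c\}$, then by Lemma~\ref{l.lyapunov} a unique component of this set contains a forward half-orbit of $\cO_i$. We denote it by $V_i^+=V_i^+(c)$. If $\cO_i$ does not meet $\{L>c\}$, we put $V_i^+=\emptyset$. We define $V_i^-$ in the same way, using $\{L<c\}$ and backward half-orbits. By connectedness, $hV_i^+\subset V_i^+$ and $h^{-1}V_i^-\subset V_i^-$. If one of these two sets is empty, Lemma~\ref{l.lyapunov} shows that the other contains all of $\cO_i$.

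\begin{lemm}\label{l.level}
For some $c\in\bbR$ and some ordering $(i,j,k)$ of $\{1,2,3\}$, one of the following holds.
\begin{itemize}
\item[(a)] $V_i^+\cup V_i^-$ and $V_j^+\cup V_j^-$ are contained in two disjoint arcwise connected sets.
\item[(b)] $V_i^+=V_j^+\ne\emptyset$ and $V_i^-=V_k^-\ne\emptyset$.
\end{itemize}
\end{lemm}

\begin{proof}
By Lemma~\ref{l.lyapunov}, we have $V_i^+(c)=V_j^+(c)\ne\emptyset$ if and only if $\{L>c\}$ contains points $x\in\cO_i$, $y\in\cO_j$ and a curve from $h^3x$ to $h^3y$. This condition is open in $c$, and holds when $c$ is close to $-\infty$. The symmetric condition on $V_i^-,V_j^-$ is open and holds when $c$ is close to $+\infty$. Hence the sets
\begin{align*}
P&=\{c: V_1^+=V_2^+=V_3^+\ne\emptyset\},\\
N&=\{c: V_i^-=V_k^-\ne\emptyset\ \text{ for some } i\ne k\}
\end{align*}
are open and non-empty. If they meet, we get (b). Otherwise, since $\bbR$ is connected, some $c$ belongs to neither. For this $c$ there are $i\ne j$ such that
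\[
V_i^+\cap V_j^+=\emptyset,\qquad V_i^-\cap V_j^-=\emptyset .
\]

We enlarge $V_i^+\cup V_i^-$ to an arcwise connected set $U_i$. If one of the two sets is empty, we add nothing. Otherwise pick a point of $\cO_i$ in each. For large $n$ both points lie in $h^{-n}V_i^+$ and in $h^nV_i^-$. These are components of the open sets $h^{-n}\{L>c\}$ and $h^n\{L<c\}$, which cover the plane. By (MV) the two points are joined by a curve in $h^{-n}V_i^+\cap h^nV_i^-$, and we add this curve. In both cases, each $u\in U_i$ has the following property:
\begin{itemize}
\item if $L(u)\ge c$, its forward orbit eventually stays in $V_i^+$;
\item if $L(u)\le c$, its backward orbit eventually stays in $V_i^-$.
\end{itemize}
Construct $U_j$ in the same way. A common point of $U_i$ and $U_j$ would have an iterate in $V_i^+\cap V_j^+$ or in $V_i^-\cap V_j^-$. So $U_i$ and $U_j$ are disjoint, and we get (a).
\end{proof}

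\subsection{The six open sets}

\begin{proof}[Proof of Proposition~\ref{p.ends}]
For each ordered pair $i\ne j$ there is a number $c_{ij}$ such that a backward half-orbit of $\cO_i$ and a forward half-orbit of $\cO_j$ lie strictly on opposite sides of the level $c_{ij}$. Indeed, $L$ increases strictly along orbits. If $\inf L(\cO_i)<\sup L(\cO_j)$ we take any number strictly in between, and otherwise we take $\sup L(\cO_j)$. Let $C$ be the finite set made of the $c_{ij}$ and of the level $c$ of Lemma~\ref{l.level}.

\emph{Point 1.} Some forward half-orbit of $\cO_i$ is mapped by $L$ into a single component $(b,b')$ of $\bbR\setminus C$. Discard its first three points. By Lemma~\ref{l.lyapunov}, any two of the remaining points can be joined in $\{L>b\}$, and also in $\{L<b'\}$. By (MV) they can be joined in $\{b<L<b'\}$. So a component of $\bbR^2\setminus L^{-1}(C)$ contains a forward half-orbit of $\cO_i$, and we call it $\Omega_i^+$. We define $\Omega_i^-$ symmetrically.

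\emph{Point 2.} After enlarging $K$, we may assume that it is a closed square meeting $\Omega$. Since $\Omega$ is connected, every component of $\Omega\setminus K$ accumulates on $K$. It therefore meets one of the finitely many triangles of the triangulation that touch $K$. As $L$ is affine on such a triangle, the triangle meets $\Omega$ in a convex set, and meets $\Omega\setminus K$ in a union of at most four convex sets. Hence $\Omega\setminus K$ has finitely many components. Every point of $\Omega$ far enough from the origin lies in an unbounded one, and so escapes in $\Omega\setminus K$.

\emph{Point 3.} The sets $\Omega_j^+$ and $\Omega_i^-$ lie on opposite sides of the level $c_{ij}$. So they are disjoint, and so are their images under $h$. If $\Omega_j^+$ is the one in $\{L>c_{ij}\}$, then $h\Omega_j^+$ is there too, and both miss $\Omega_i^-$. Otherwise $h\Omega_i^-\subset\{L>c_{ij}\}$, and this set misses both $\Omega_j^+$ and $h\Omega_j^+$.

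\emph{Point 4.} Each $\Omega_i^\pm$ is connected and avoids the level $c$. It is thus contained in $V_i^\pm$ if this set is non-empty, and in $V_i^\mp$ otherwise. Case (a) of Lemma~\ref{l.level} now gives the first alternative. Case (b) gives the second, with $U=V_i^+$ and $U'=V_i^-$.
\end{proof}

\appendix
\section{The lemmas of Handel and Franks}

Both arguments are known, and are included for the reader's convenience.

\begin{proof}[Proof of Lemma~\ref{l.arc}]
Identify the plane with $\bbC$ and the orbit with $\bbZ$. We consider homotopies among curves that meet $\bbZ$ only at their end-points. The covering $z\mapsto e^{2\pi \mathrm{i}z}$ pulls the complete hyperbolic metric of $\bbC\setminus\{0,1\}$ back to a $T$-invariant metric on $\bbC\setminus\bbZ$. Let $\alpha^\sharp$ be the geodesic homotopic to $\alpha$. If $h$ is isotopic to $T^{\varepsilon}$, the geodesic homotopic to $h^n\alpha$ is $T^{\varepsilon n}\alpha^\sharp$.

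The arcs $h^n\alpha$ are simple and have disjoint interiors. Since geodesics minimize intersections, the same holds for the arcs $T^n\alpha^\sharp$. So $\alpha^\sharp$ projects to an essential simple arc of the thrice-punctured sphere $\bbC\setminus\{0,1\}$, going from the puncture $1$ to itself. Such an arc is unique up to isotopy (\cite{FM12}, Proposition~2.2), hence isotopic to the unit circle. Lifting the isotopy, we see that $\alpha$ is homotopic to the real segment with the same end-points. This segment subtends the angle $0$ at every other integer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.franks}]
Suppose that $t_1\to\dots\to t_q\to t_1$ is a shortest cycle, and choose $u_j\in t_j$ with $hu_j\in t_{j+1}$. The tiles $t_j$ are distinct. So are the points $u_j$, since $u_i=u_j$ with $i<j$ would give the shortcut $t_i\to t_{j+1}$. Compose $h$ on both sides with homeomorphisms close to the identity, supported near the points $u_j$ and $hu_j$. In this way we get an orientation preserving homeomorphism $h'$ for which all tiles are still free, and which sends an interior point $u_j'$ of $t_j$ into the interior of $t_{j+1}$.

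Let $g$ be a homeomorphism supported in the interiors of the $t_j$ such that $g(h'u_j')=u_{j+1}'$ for all $j$. Since $g$ preserves every tile, every tile is free for $gh'$. Thus $gh'$ is a Brouwer homeomorphism with a periodic point, which is impossible.
\end{proof}

\end{document}
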